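\documentclass[leqno,12pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[noend]{algpseudocode}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Number of Simple Drawings of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a simple drawing of a graph, any two edges have at most one point in
common. Two simple drawings of $K_n$ are weakly isomorphic if the same pairs
of edges cross in both. We determine, up to a constant factor, how many bits
are needed to specify a drawing up to weak isomorphism. We give a
representation with $20n^2$ bits, so there are at most $2^{20n^2}$ weak
isomorphism classes. This improves the bound $2^{n^2\alpha(n)^{O(1)}}$ of
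Kyn\v{c}l (2013), where $\alpha$ is the inverse Ackermann function. The
representation can be written and read in polynomial time and can be made
canonical. It depends only on a parity condition for quadruples of vertices,
so it also covers abstract rotation systems that come from no drawing. Its
length is asymptotically optimal, by the $2^{\Omega(n^2)}$ lower bound of Pach
and T\'oth.
\end{abstract}

\section{Introduction}

A drawing of a graph is a continuous object, but most questions about it are
discrete. To count crossings, or to look for a crossing-free Hamiltonian cycle
or for many disjoint edges, one only needs to know which pairs of edges cross.
Such questions are usually posed for \emph{simple drawings}, in which two
edges have at most one common point, since every drawing with the fewest
possible crossings is of this kind. Two simple drawings of a graph are
\emph{weakly isomorphic} if the same pairs of edges cross in both. Let $T(n)$
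be the number of weak isomorphism classes of simple drawings of the complete
graph on the vertex set\footnote{Here $[n]=\{1,\ldots,n\}$, and logarithms are
to base 2. Forgetting the vertex labels divides $T(n)$ by at most $n!$, which
does not affect the order of magnitude of $\log T(n)$.} $[n]$.

For a complete graph the crossing pairs can be read off from the
\emph{rotation system}, which records the cyclic order of the edges around
each vertex. Rotation systems therefore play the same role for simple drawings
as order types do for point sets. For instance, the classification of the
drawings of small complete graphs by \'Abrego et al.~\cite{abrego} is stated
in terms of them.

The amount of information in a drawing has long been known for the two
classical subfamilies. Straight-line drawings are governed by order types, and
Goodman and Pollack~\cite{gp86} showed in 1986 that there are
$2^{\Theta(n\log n)}$ of these. Pseudolinear drawings are governed by
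pseudoline arrangements, of which there are $2^{\Theta(n^2)}$. The lower bound
is due to Goodman and Pollack~\cite{gp83}. Knuth~\cite{knuth} obtained the
upper bound by showing that one more pseudoline can be inserted in only
exponentially many ways, and Felsner~\cite{felsner} later gave an encoding
with one bit for each entry of each crossing sequence. At the other extreme,
Kyn\v{c}l~\cite{kyncl09} proved that $K_n$ has $2^{\Theta(n^4)}$ simple
drawings if they are distinguished up to homeomorphism.

\paragraph{Weak isomorphism}
lies between these cases, and there the order of magnitude has remained open.
Pach and T\'oth~\cite{pt} proved in 2006 that
\[
2^{\Omega(n^2)}\le T(n)\le ((n-2)!)^n = 2^{O(n^2\log n)},
\]
where the upper bound counts all rotation systems. In 2013,
Kyn\v{c}l~\cite{kyncl13} lowered it to $2^{n^2\alpha(n)^{O(1)}}$ and left open
whether the factor involving $\alpha$ is needed. To our knowledge this is the
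best published bound.

His proof fixes a drawing and considers the rotations that a further vertex
can have. By a Ramsey-type theorem of Pach, Solymosi and T\'oth~\cite{pst},
they form a set of permutations of bounded VC-dimension, and the size of such
a set was bounded by Cibulka and Kyn\v{c}l~\cite{ck}. The same paper shows
that sets of permutations of bounded VC-dimension can be superexponentially
large. A bound on the VC-dimension alone therefore cannot give
$T(n)=2^{O(n^2)}$.

\paragraph{Blocks and knobs.}
Our encoding resembles the one in the order type isomorphism algorithm of Aloupis, Iacono,
Langerman, \"Ozkan and Wuhrer~\cite{ailow}. They store a planar order type as
a sequence of \emph{blocks}, one for each point, listing in radial order the
points on the same or earlier convex layers. They then erase the labels from
the blocks, leaving only a sign and a layer number in each entry. Separately
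they record the places of a few distinguished entries, the \emph{knobs}, from
which all labels can be recomputed.

Their purpose is to save time, since the stripped blocks can be shared by many
labelings. We borrow their terms for a similar division that saves space. Each vertex has a block
that describes it relative to the earlier vertices. The labels are erased,
leaving a sign and a short rank, and a few knobs make them recoverable. A
simple drawing has no convex layers to supply the knobs, so we choose them
adaptively, by the method that Kleitman and Winston~\cite{kw} introduced for
counting independent sets (see also the survey~\cite{samotij}). The new
ingredient is a graph of conflicts between possible entries of a block,
together with a proof that a set of entries with few conflicts is small.

\paragraph{Our results.}
We prove that $T(n)\le 2^{20n^2}$. With the lower bound of Pach and T\'oth,
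this gives
\[
T(n)=2^{\Theta(n^2)}.
\]
The theorem follows from a statement about one vertex: a simple drawing of
$K_n$ can be extended to a simple drawing of $K_{n+1}$ in at most $2^{40n}$
ways, up to weak isomorphism. Both bounds come from explicit encodings that
can be written and read in polynomial time. We also obtain a canonical string
of $20n^2$ bits that identifies an unlabeled drawing up to weak isomorphism.

The only property of drawings that we use is a parity condition on quadruples
of vertices. The bounds thus hold for every abstract rotation system that
satisfies this condition. We have not tried to optimize the constants. The
proof does need the graph to be complete, and it does not improve Kyn\v{c}l's
bounds~\cite{kyncl13} for other graphs.

\section{Preliminaries}\label{sec:prelim}

This section recalls what we need about drawings and proves one elementary
bound on alternations.

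\paragraph{Drawings and rotation systems.}
A drawing on the sphere represents the vertices by distinct points and the
edges by simple arcs that join their endpoints and avoid all other vertices.
It is \emph{simple} if any two edges share at most one point, which is then a
common endpoint or a proper crossing. Drawings in the plane are a special
case.

A \emph{rotation system} on a finite set $W$ assigns to each $v\in W$ a cyclic
order of $W\setminus\{v\}$, the \emph{rotation} at $v$. Its \emph{inverse} is
obtained by reversing every rotation. A drawing of the complete graph on $W$
defines a rotation system, by listing the edges at each vertex
counterclockwise.

\begin{proposition}[\cite{pt,gioan,kyncl11}]\label{prop:rot}
Two simple drawings of the complete graph on $W$ are weakly isomorphic if and
only if their rotation systems are equal or inverse to each other.
\end{proposition}

\paragraph{The parity condition.}
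Write $\rho_v(a,b,c)=+1$ if $a,b,c$ occur in this cyclic order in the rotation
at $v$, and $\rho_v(a,b,c)=-1$ otherwise. Following~\cite{kyncl13}, call a
rotation system \emph{good} if all distinct $a,b,c,u\in W$ satisfy
\begin{equation}\label{eq:parity}
\rho_u(a,b,c)\,\rho_a(b,u,c)\,\rho_b(c,u,a)\,\rho_c(a,u,b)=1 .
\end{equation}
The next fact is known. We check it in order to fix the signs.

\begin{lemma}\label{lem:good}
The rotation system of a simple drawing of a complete graph is good.
\end{lemma}
\begin{proof}
Exchanging $a$ with $b$, or $b$ with $c$, or $c$ with $u$ permutes the four
factors in \eqref{eq:parity} and negates each of them. Passing to the inverse
system also negates each factor. So the product is unchanged by relabeling and
by reflection. Up to a homeomorphism of the sphere, $K_4$ has exactly two
simple drawings, and it suffices to test one labeling of each. If $u$ lies
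inside a counterclockwise triangle $abc$, the factors are $+,+,+,+$. If
$a,b,c,u$ are in convex position in counterclockwise order, they are
$+,-,+,-$.
\end{proof}

\paragraph{Order systems.}
It is easier to work with linear orders than with cyclic ones. An \emph{order
system} on $W$ assigns to each $v\in W$ a linear order $<_v$ of
$W\setminus\{v\}$. Closing the orders up into cycles gives a rotation system,
and we call the order system good if that rotation system is good. Every
rotation system arises in this way. The restriction of a good order system to
a subset of $W$ is good.

Put $\sigma_v(a,b)=+1$ if $a<_v b$, and $\sigma_v(a,b)=-1$ if $b<_v a$. Since
the cyclic shifts of three elements are exactly their even permutations,
\begin{equation}\label{eq:sigma}
\rho_v(a,b,c)=\sigma_v(a,b)\,\sigma_v(b,c)\,\sigma_v(a,c).
\end{equation}

\paragraph{Alternations.}
Let $R$ be a set of rows and $C$ a linearly ordered set of columns. An
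\emph{alternation} in a set $M\subseteq R\times C$ consists of four elements
\[
(v,j_1),\ (w,j_2),\ (v,j_3),\ (w,j_4)
\qquad\text{with } v\ne w \text{ and } j_1<j_2<j_3<j_4 .
\]
The following is a matrix version of the linear bound for
Davenport--Schinzel sequences of order two~\cite{ds}. Inverse Ackermann
factors appear only when the forbidden alternations are longer, and this is
why none will appear below.

\begin{lemma}\label{lem:alt}
If $M\subseteq R\times C$ contains no alternation, then $|M|\le 3|R|+|C|$.
\end{lemma}
\begin{proof}
Place the columns, in order, at the vertices of a convex polygon. If a row
occupies the columns $c_1<\cdots<c_k$ with $k\ge4$, draw the $k-3$ diagonals
$c_1c_i$ for $3\le i\le k-1$.

The diagonals of one row are distinct and do not cross. Crossing diagonals of
two different rows would form an alternation. If the diagonal $c_1c_i$ above
were also drawn for a second row, then $c_1,c_i$ from the second row and
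$c_2,c_k$ from the first would form an alternation. So all the diagonals are
distinct and pairwise non-crossing, and there are at most $|C|$ of them. Each
row has at most three more elements than it has diagonals.
\end{proof}

\section{One vertex}\label{sec:one}

Let $V=[n]$ and $u=n+1$, and fix a good order system on $V\cup\{u\}$. We call
its restriction to $V$ the \emph{old} system. In this section we describe the
whole system in $O(n)$ bits to a reader who already knows the old one.

\paragraph{The Block.}
Each $v\in V$ has an \emph{entry} $(v,j,x)$. Here $j\in[n]$ is the position of
$v$ in the order $<_u$, and $x\in\{0,\ldots,n-1\}$ is the number of elements
that precede $u$ in the order $<_v$. The \emph{block} of $u$ is the list of
the $n$ entries, sorted by position. It specifies the order $<_u$ and the
place of $u$ in every other order, so together with the old system it
determines the whole system.

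Written out directly, a block takes about $2n\log n$ bits. We will replace it
by three words of $O(n)$ bits each.

\paragraph{The Sign Word.}
For distinct $v,w\in V$ define
\begin{equation}\label{eq:t}
t(v,w)=\sigma_u(v,w)\,\sigma_v(w,u)\,\sigma_w(v,u).
\end{equation}
Note that $t(w,v)=-t(v,w)$. The \emph{Sign Word} consists of the $n-1$ signs
$t(1,2),\ldots,t(1,n)$.

\begin{lemma}\label{lem:signs}
The old system and the Sign Word determine $t(v,w)$ for all $v\neq w$.
\end{lemma}
\begin{proof}
Let $a,b,c\in V$ be distinct. By \eqref{eq:sigma}, the four factors of
\eqref{eq:parity} are
\begin{align*}
\rho_u(a,b,c)&=-\,\sigma_u(a,b)\,\sigma_u(b,c)\,\sigma_u(c,a),\\
\rho_a(b,u,c)&=-\,\sigma_a(b,u)\,\sigma_a(c,u)\,\sigma_a(b,c),\\
\rho_b(c,u,a)&=-\,\sigma_b(c,u)\,\sigma_b(a,u)\,\sigma_b(c,a),\\
\rho_c(a,u,b)&=-\,\sigma_c(a,u)\,\sigma_c(b,u)\,\sigma_c(a,b).
\end{align*}
Their product is $1$. Collecting the nine factors that involve $u$, we get
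\[
t(a,b)\,t(b,c)\,t(c,a)=\sigma_a(b,c)\,\sigma_b(c,a)\,\sigma_c(a,b).
\]
The right side depends only on the old system. Taking $a=1$ expresses $t(b,c)$
in terms of $t(1,b)$, $t(1,c)$ and the old system.
\end{proof}

\paragraph{Candidates and conflicts.}
A \emph{candidate} is any triple $\beta=(v,j,x)$ in
$V\times[n]\times\{0,\ldots,n-1\}$. We call $v$ its \emph{vertex}, $j$ its
\emph{position}, $x$ its \emph{cut}, and $(v,j)$ its \emph{cell}. There are
$n^3$ candidates, and $n$ of them are the entries.

For $w\in V\setminus\{v\}$, put $s_\beta(w)=+1$ if $w$ is among the first $x$
elements of the old order $<_v$, and $s_\beta(w)=-1$ otherwise. Two candidates
$\beta=(v,j,x)$ and $\gamma=(w,j',x')$ with $v\ne w$ are \emph{in conflict}
unless
\begin{equation}\label{eq:agree}
\sgn(j'-j)=t(v,w)\,s_\beta(w)\,s_\gamma(v),
\end{equation}
where $\sgn(0)=0$. Candidates with the same vertex are never in conflict.
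Exchanging $\beta$ and $\gamma$ negates both sides of \eqref{eq:agree}, so the
relation is symmetric. By Lemma~\ref{lem:signs}, the reader can compute it
from the Sign Word.

\begin{lemma}\label{lem:conflict}
Conflicts have the following properties.
\begin{itemize}
\item[(a)] No two entries are in conflict.
\item[(b)] If the cells of four candidates form an alternation, then two of
these candidates are in conflict.
\item[(c)] Let $\beta,\beta'$ have the same cell $(v,j)$, let $\gamma$ have
vertex $w\ne v$, and suppose that $s_\beta(w)\ne s_{\beta'}(w)$. Then $\gamma$
is in conflict with $\beta$ or with $\beta'$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\beta$ and $\gamma$ are the entries of $v$ and $w$, then
$\sgn(j'-j)=\sigma_u(v,w)$, $s_\beta(w)=\sigma_v(w,u)$ and
$s_\gamma(v)=\sigma_w(v,u)$. So \eqref{eq:agree} is a rearrangement of
\eqref{eq:t}.

(b) Let $\beta_1,\gamma_2,\beta_3,\gamma_4$ have vertices $v,w,v,w$ and
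positions $j_1<j_2<j_3<j_4$. Suppose that \eqref{eq:agree} holds for all four
pairs $(\beta_i,\gamma_l)$, and multiply the four equations. On the left, only
the pair $(\beta_3,\gamma_2)$ contributes $-1$, so the product is $-1$. On the
right, every factor occurs an even number of times, so the product is $+1$.
This is a contradiction.

(c) The equations \eqref{eq:agree} for $(\beta,\gamma)$ and $(\beta',\gamma)$
have the same left side and opposite nonzero right sides.
\end{proof}

\paragraph{Few conflicts, few candidates.}
For a set $U$ of candidates, the \emph{degree} of $\beta\in U$ is the number
of members of $U$ in conflict with $\beta$. Let $\Delta(U)$ be the maximum
degree. A bound of the form $|U|=O(n\Delta(U))$ would not be enough for us.
What matters in the next lemma is that the exponent is less than $1$.

\begin{lemma}\label{lem:few}
Let $U$ be a set of candidates that contains all entries, and let $D\ge1$. If
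$\Delta(U)\le D$, then $|U|\le 10\,nD^{3/4}$.
\end{lemma}
\begin{proof}
Let $N$ be the number of cells occupied by $U$. We first bound $N$, by random
sampling in the manner of Clarkson and Shor~\cite{cs}. Let $U_0\subseteq U$
contain one candidate from each occupied cell. Select each vertex and each
position independently with probability $p=D^{-1/2}$. Keep the members of
$U_0$ whose vertex and position are both selected. The expected number kept is
$p^2N$.

There are at most $ND/2$ conflicting pairs in $U_0$. A conflicting pair with
two different positions also has two different vertices, so both of its
members are kept with probability $p^4$. Whenever this happens, discard one of
the two. By Lemma~\ref{lem:conflict}(b), the cells that remain contain no
alternation. Apply Lemma~\ref{lem:alt} with the selected vertices as rows and
the selected positions as columns, and take expectations:
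\[
p^2N-\tfrac12\,p^4ND\le 3pn+pn .
\]
Since $p^2D=1$, the left side equals $p^2N/2$. Hence
\begin{equation}\label{eq:cells}
N\le 8\,nD^{1/2}.
\end{equation}

Next we bound the number of candidates in each cell. Suppose that a cell
$c=(v,j)$ contains $m=m_c$ members of $U$, with cuts $x_1<\cdots<x_m$. For
$1\le i<m$, let $w_i$ be the $(x_i+1)$-st element of the old order $<_v$. It
exists because $x_i<x_{i+1}\le n-1$, and the vertices $w_i$ are distinct. We
have $s_\beta(w_i)=-1$ for the first $i$ candidates $\beta$ of the cell, and
$s_\beta(w_i)=+1$ for the other $m-i$. By Lemma~\ref{lem:conflict}(c), the
entry of $w_i$ is in conflict with every candidate in one of these two groups.
So the number of conflicting pairs $(\beta,\gamma)$, with $\beta\in U$ in the
cell $c$ and $\gamma$ an entry, is at least
\[
\sum_{i=1}^{m-1}\min(i,m-i)=\left\lfloor \frac{m^2}{4}\right\rfloor
\ge\frac{m^2-1}{4}.
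\]
The $n$ entries lie in $U$, so there are at most $nD$ such pairs over all
cells together. Summing over the occupied cells and using \eqref{eq:cells},
\[
\sum_c m_c^2\le 4nD+N\le 12\,nD .
\]
Finally, the Cauchy--Schwarz inequality gives
\[
|U|^2=\Bigl(\sum_c m_c\Bigr)^2\le N\sum_c m_c^2\le 96\,n^2D^{3/2}. \qedhere
\]
\end{proof}

\paragraph{The Knob Word.}
We now shrink the set of candidates by the procedure of Kleitman and
Winston~\cite{kw}. Start with the set $U$ of all candidates. As long as
$\Delta(U)\ge 2^{40}$, perform the following \emph{step}. Let $\beta$ be the
lexicographically first member of $U$ of degree $\Delta(U)$.
\begin{itemize}
\item If $\beta$ is an entry, call it a \emph{knob}, and delete from $U$ all
candidates in conflict with $\beta$.
\item Otherwise delete $\beta$ itself.
\end{itemize}
By Lemma~\ref{lem:conflict}(a), no entry is ever deleted, so
Lemma~\ref{lem:few} applies to $U$ at all times. The candidate examined in a
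step depends only on the current set $U$. To replay the procedure, the reader
therefore only has to be told which steps produce knobs.

For $k\ge40$, let \emph{phase} $k$ consist of the steps that begin with
$2^k\le\Delta(U)<2^{k+1}$. Since $\Delta(U)$ never increases, the steps of a
phase are consecutive. Cut each nonempty phase $k$ into \emph{chunks} of $2^k$
steps, of which the last may be shorter. To describe a chunk, write for each
of its knobs a $1$ followed by the offset of that step within the chunk, in
$k$ bits, and end with a $0$. The \emph{Knob Word} is the concatenation of
these descriptions, in the order in which the chunks occur.

\begin{lemma}\label{lem:knobs}
The Knob Word has at most $5.1\,n$ bits.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few}, at the start of phase $k$ the set $U$ has at most
$L_k=10\,n\,2^{3(k+1)/4}$ members. Every step of the phase deletes at least
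one of them, and every step that produces a knob deletes at least $2^k$. So
the phase has at most $L_k/2^k$ knobs and at most $L_k/2^k+1$ chunks. Put
$r=2^{-1/4}$. Then $L_k/2^k\le 17\,n\,r^k$, and the phase contributes at most
\[
(k+1)\frac{L_k}{2^k}+\frac{L_k}{2^k}+1\ \le\ 17\,n\,(k+2)\,r^k+1
\]
bits. The first terms add up to less than $5n$, because
\[
\sum_{k\ge40}(k+2)\,r^k
=2^{-10}\left(\frac{42}{1-r}+\frac{r}{(1-r)^2}\right)<\frac{298}{1024}.
\]
The second terms add up to the number of nonempty phases. As $\Delta(U)<n^3$,
this number is at most $3\log n$, and it is zero unless $n^3>2^{40}$. In
either case it is at most $0.1\,n$.
\end{proof}

\paragraph{The Rank Word.}
Let $U^*$ be the set $U$ at the end of the procedure. It contains all entries,
and $|U^*|\le 10\cdot 2^{30}\,n$ by Lemma~\ref{lem:few}. Let $U_j$ be the
lexicographically sorted list of the members of $U^*$ with position $j$. We
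strip the block of its labels by replacing its $j$-th entry with the rank of
that entry in $U_j$, a number in $\{0,\ldots,|U_j|-1\}$.

Regard these $n$ ranks as the digits of one integer in the mixed radix
$(|U_1|,\ldots,|U_n|)$. The \emph{Rank Word} is this integer, written with
exactly $\lceil\log\prod_j|U_j|\rceil$ bits. The inequality of the arithmetic
and geometric means gives
\[
\prod_{j=1}^n|U_j|\le\left(\frac{|U^*|}{n}\right)^{\!n}
\le\bigl(10\cdot2^{30}\bigr)^n,
\]
so the Rank Word has at most $33.4\,n+1$ bits.

The threshold $2^{40}$ only balances the last two words. With a threshold
$2^h$, the same argument gives $O(n2^{-h/4})$ knobs and ranks of $3h/4+O(1)$
bits on average.

\paragraph{Signs + Knobs + Ranks = Block.}
Concatenate the three words in this order. A reader who knows the old system
first reads $n-1$ bits and computes the conflict relation. The reader then
replays the procedure one chunk at a time. At the start of a chunk, $U$ is
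known, and hence so is $k$. The description of the chunk can therefore be read
up to its closing $0$, and it says which steps produce knobs. The chunk ends
after $2^k$ steps or as soon as $\Delta(U)<2^k$, and the Knob Word ends as
soon as $\Delta(U)<2^{40}$. At that point the reader knows $U^*$, and with it
the lists $U_j$ and the length of the Rank Word. The ranks then identify all
the entries.

The total length is at most $(n-1)+5.1\,n+(33.4\,n+1)<40\,n$. There are $n^3$
candidates and at most $n^3$ steps, so writing and reading take polynomial
time. We have proved the following.

\begin{theorem}\label{thm:one}
A good order system on $[n+1]$ can be described by a string of at most $40n$
bits, given its restriction to $[n]$. The string can be computed and decoded
in polynomial time, and the decoder recognizes where it ends.
\end{theorem}

\begin{corollary}\label{cor:one}
A good rotation system on $[n]$ is the restriction of at most $2^{40n}$ good
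rotation systems on $[n+1]$. In particular, the simple drawings of $K_{n+1}$
that extend a given simple drawing of $K_n$ fall into at most $2^{40n}$ weak
isomorphism classes.
\end{corollary}
\begin{proof}
Fix an order system that closes up to the given rotation system. Each good
extension is the closure of a good order system on $[n+1]$ that restricts to
the fixed one. Pad the string of Theorem~\ref{thm:one} with zeros to length
$40n$. The padded string still determines the extension. The statement about
drawings follows from Lemma~\ref{lem:good} and Proposition~\ref{prop:rot}.
\end{proof}

\section{$K_n$}\label{sec:all}

We now describe an entire rotation system by listing the blocks of its
vertices one after the other. Throughout this section $n\ge 3$, and $n$ is
known to the reader.

\begin{theorem}\label{thm:main}
Every good rotation system on $[n]$ can be represented by a string of $20n^2$
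bits, which can be computed and decoded in polynomial time. Consequently there
are at most $2^{20n^2}$ good rotation systems on $[n]$, and
\[
T(n)\le 2^{20n^2}.
\]
Together with the lower bound of~\cite{pt}, this gives $T(n)=2^{\Theta(n^2)}$.
\end{theorem}

\begin{corollary}\label{cor:canon}
From the rotation system of a simple drawing of $K_n$ one can compute, in
polynomial time, a canonical string of $20n^2$ bits. Two drawings receive the
same string if and only if they become weakly isomorphic after a suitable
relabeling of the vertices of one of them.
\end{corollary}

Let $\mathcal R$ be a good rotation system on $[n]$. Its representation is
produced as follows.

\medskip
\begin{algorithmic}
\Function{Encode}{$\mathcal R$}
\State Start each rotation at its smallest label, obtaining an order system $\mathcal S$.
\For{$i=1,\ldots,n-1$}
\State Consider the restriction of $\mathcal S$ to $[i+1]$, with $V=[i]$ and $u=i+1$.
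\State Write the Sign Word, the Knob Word and the Rank Word of $u$.
\EndFor
\State Pad the output with zeros to length $20n^2$.
\EndFunction
\end{algorithmic}
\medskip

\begin{lemma}\label{lem:decode}
The output of \textsc{Encode}$(\mathcal R)$ determines $\mathcal R$.
\end{lemma}
\begin{proof}
Every restriction of $\mathcal S$ is good, and there is only one order system
on $[1]$. Suppose that the reader knows the restriction of $\mathcal S$ to
$[i]$ and where the output of iteration $i$ begins. By Theorem~\ref{thm:one},
the reader can then recover the restriction to $[i+1]$ and find where that
output ends. After $n-1$ iterations $\mathcal S$ is known, and $\mathcal R$ is
its closure.
\end{proof}

It remains to check the length. Before padding, the output has at most
\[
\sum_{i=1}^{n-1}40\,i=20\,n(n-1)
\]
bits. So \textsc{Encode} is an injection from the good rotation systems on
$[n]$ into $\{0,1\}^{20n^2}$, and both directions take polynomial time. By
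Lemma~\ref{lem:good} the rotation system of a simple drawing is good, and by
Proposition~\ref{prop:rot} it determines the weak isomorphism class. This
proves Theorem~\ref{thm:main}.

For the canonical string we minimize over a small invariant set of labelings,
as is done for order types in~\cite{gp83,ailow}. Choose either $\mathcal R$ or
its inverse, and choose an ordered pair $(a,b)$ of distinct vertices. Give $a$
the label $1$. Give the other vertices the labels $2,\ldots,n$ in the order of
the rotation at $a$ in the chosen system, starting with $b$. Apply
\textsc{Encode} to the relabeled system, and output the lexicographically
smallest of the $2n(n-1)$ strings obtained in this way.

Relabeling or inverting $\mathcal R$ does not change this collection of
strings, so it does not change the output. Conversely, if two systems have the
same output, then by Lemma~\ref{lem:decode} they agree after relabeling and
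possibly inverting one of them. Corollary~\ref{cor:canon} now follows from
Proposition~\ref{prop:rot}.

\begin{thebibliography}{99}

\bibitem{abrego}
B.~M. \'Abrego, O.~Aichholzer, S.~Fern\'andez-Merchant, T.~Hackl, J.~Pammer,
A.~Pilz, P.~Ramos, G.~Salazar, and B.~Vogtenhuber.
\newblock All good drawings of small complete graphs.
\newblock In {\em Proceedings of the 31st European Workshop on Computational
Geometry}, pages 57--60, 2015.

\bibitem{ailow}
G.~Aloupis, J.~Iacono, S.~Langerman, \"O.~\"Ozkan, and S.~Wuhrer.
\newblock The complexity of order type isomorphism.
\newblock In {\em Proceedings of the 25th ACM-SIAM Symposium on Discrete
Algorithms}, pages 405--415, 2014.

\bibitem{ck}
J.~Cibulka and J.~Kyn\v{c}l.
\newblock Tight bounds on the maximum size of a set of permutations with
bounded VC-dimension.
\newblock {\em Journal of Combinatorial Theory, Series A}, 119(7):1461--1478,
2012.

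\bibitem{cs}
K.~L. Clarkson and P.~W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock {\em Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem{ds}
H.~Davenport and A.~Schinzel.
\newblock A combinatorial problem connected with differential equations.
\newblock {\em American Journal of Mathematics}, 87:684--694, 1965.

\bibitem{felsner}
S.~Felsner.
\newblock On the number of arrangements of pseudolines.
\newblock {\em Discrete \& Computational Geometry}, 18:257--267, 1997.

\bibitem{gioan}
E.~Gioan.
\newblock Complete graph drawings up to triangle mutations.
\newblock In {\em Graph-Theoretic Concepts in Computer Science}, volume 3787 of
{\em Lecture Notes in Computer Science}, pages 139--150. Springer, 2005.

\bibitem{gp83}
J.~E. Goodman and R.~Pollack.
\newblock Multidimensional sorting.
\newblock {\em SIAM Journal on Computing}, 12(3):484--507, 1983.

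\bibitem{gp86}
J.~E. Goodman and R.~Pollack.
\newblock Upper bounds for configurations and polytopes in $R^d$.
\newblock {\em Discrete \& Computational Geometry}, 1:219--227, 1986.

\bibitem{kw}
D.~J. Kleitman and K.~J. Winston.
\newblock On the number of graphs without 4-cycles.
\newblock {\em Discrete Mathematics}, 41(2):167--172, 1982.

\bibitem{knuth}
D.~E. Knuth.
\newblock {\em Axioms and Hulls}, volume 606 of {\em Lecture Notes in Computer
Science}.
\newblock Springer, 1992.

\bibitem{kyncl09}
J.~Kyn\v{c}l.
\newblock Enumeration of simple complete topological graphs.
\newblock {\em European Journal of Combinatorics}, 30(7):1676--1685, 2009.

\bibitem{kyncl11}
J.~Kyn\v{c}l.
\newblock Simple realizability of complete abstract topological graphs in P.
\newblock {\em Discrete \& Computational Geometry}, 45(3):383--399, 2011.

\bibitem{kyncl13}
J.~Kyn\v{c}l.
\newblock Improved enumeration of simple topological graphs.
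\newblock {\em Discrete \& Computational Geometry}, 50(3):727--770, 2013.

\bibitem{pst}
J.~Pach, J.~Solymosi, and G.~T\'oth.
\newblock Unavoidable configurations in complete topological graphs.
\newblock {\em Discrete \& Computational Geometry}, 30(2):311--320, 2003.

\bibitem{pt}
J.~Pach and G.~T\'oth.
\newblock How many ways can one draw a graph?
\newblock {\em Combinatorica}, 26(5):559--576, 2006.

\bibitem{samotij}
W.~Samotij.
\newblock Counting independent sets in graphs.
\newblock {\em European Journal of Combinatorics}, 48:5--18, 2015.

\end{thebibliography}

\end{document}
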